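\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\title{The Hindry--Silverman torsion question\\ over abelian extensions and CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tors}{\mathrm{tors}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

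\begin{abstract}
Hindry and Silverman proved that an elliptic curve with integral $j$-invariant over a number field $K$ of degree $d$ has $O(d\log d)$ rational torsion points, and asked whether the correct bound is $O(d\log\log d)$. Clark and Pollack confirmed this for curves with complex multiplication. We confirm it for all curves with integral $j$-invariant when $K$ is an abelian extension of a fixed number field, when $K$ has degree at most $2$ over a totally real field, and when $K$ has at least $(\log d/\log\log d)^2$ real places. In the first two cases, a non-CM curve has at most $18d$ torsion points once $d$ is large. Over CM fields we prove more: if the $j$-invariant is integral and not real, then the torsion is bounded by an absolute constant, whatever the degree. The question for arbitrary number fields remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1996 Merel \cite{merel} showed that the torsion subgroup of an elliptic curve $E$ over a number field $K$ is bounded in terms of $d=[K:\Q]$. The bounds given by his method are exponential in $d$ (see \cite{parent}). Soon afterwards, Hindry and Silverman found that a nearly linear bound holds when $E$ has potentially good reduction everywhere, that is, when $j(E)$ is an algebraic integer.

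\begin{theorem}[Hindry, Silverman \cite{HS}]\label{thm:HS}
If $d\ge2$ and $j(E)$ is integral, then $\#E(K)_\tors\ll d\log d$, with an absolute implied constant.
\end{theorem}

Curves with complex multiplication can have $\gg d\log\log d$ torsion points (see \cite{breuer}), and Hindry and Silverman asked whether this is the largest possible order of magnitude. We consider their question in the setting of their theorem.

\begin{question}[Hindry, Silverman]\label{q:HS}
Is $\#E(K)_\tors\ll d\log\log d$ for every elliptic curve $E$ with integral $j$-invariant over a number field $K$ of degree $d\ge3$?
\end{question}

For CM curves the answer is known.

\begin{theorem}[Clark, Pollack \cite{CP}]\label{thm:CP}
If $d\ge 3$ and $E/K$ has complex multiplication over $\Qbar$, then $\#E(K)_\tors\ll d\log\log d$, with an absolute implied constant.
\end{theorem}

The proof of Theorem \ref{thm:CP} rests on class field theory and says nothing about other curves. Non-CM curves are expected to have much less torsion (see \cite{bourdon} for a recent discussion), but we are not aware of a published improvement on the order of magnitude in Theorem \ref{thm:HS}. The recently announced uniform open image theorem reported in \cite[\S1.4]{turcas} applies to primes larger than a multiple of $d^4$, so it does not bear on Question \ref{q:HS}.

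In this article we answer Question \ref{q:HS} for three families of fields. The first consists of the abelian extensions of a given number field.

\begin{theorem}\label{thm:abelian}
For every number field $F$ there is a constant $C(F)$ with the following property. If $K/F$ is a finite abelian extension, $d=[K:\Q]$, and $E/K$ is a non-CM elliptic curve with integral $j$-invariant, then
$$\#E(K)_\tors\le\max\{18d,\,C(F)\}.$$
\end{theorem}

The curve $E$ is not assumed to be defined over $F$, and there is no condition on its height. Together with Theorem \ref{thm:CP} this gives the following.

\begin{corollary}\label{cor:abelian}
If $K/F$ is abelian, $d=[K:\Q]\ge3$, and $E/K$ has integral $j$-invariant, then $\#E(K)_\tors\ll_F d\log\log d$.
\end{corollary}

Corollary \ref{cor:abelian} is optimal for $F=\Q(i)$. Indeed, let $E$ be the curve $y^2=x^3+x$ and let $N$ be the product of the primes $p\equiv1\pmod4$ up to a large bound. The field $F(E[N])$ is abelian over $F$, of degree at most $\#(\Z[i]/N)^\times\ll N^2/\log\log N$.

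The other two families are defined by conditions at infinity.

\begin{theorem}\label{thm:quadratic}
There is an absolute constant $C$ with the following property. If $K$ is a number field of degree $d$ which is totally real or is a quadratic extension of a totally real field, and $E/K$ has integral $j$-invariant, then
$$\#E(K)_\tors\le\max\{18d,\,C\}.$$
\end{theorem}

\begin{theorem}\label{thm:real}
Let $K$ be a number field of degree $d$ with $r\ge1$ real places, and let $E/K$ have integral $j$-invariant. If $T=\#E(K)_\tors\ge100$, then
$$T\le\max\left\{18d,\ \frac{44\,d\log T}{\sqrt r}\right\}.$$
In particular, $T\ll d\log\log d$ if $d\ge3$ and $r\ge(\log d/\log\log d)^2$.
\end{theorem}

Theorem \ref{thm:quadratic} covers CM fields, that is, totally imaginary quadratic extensions of totally real fields. Over these we also obtain bounds in which the degree does not appear at all, and we can allow $j(E)$ a small denominator.

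\begin{theorem}\label{thm:CM}
There are absolute constants $\varepsilon>0$ and $C$ with the following property. Let $K$ be a CM field of degree $d$, let $K^+$ be its maximal totally real subfield, and let $E/K$ be an elliptic curve. Suppose that $j(E)$ is integral or, more generally, that its denominator ideal has norm at most $e^{\varepsilon d}$.
\begin{enumerate}
\item If $j(E)\notin K^+$, then $\#E(K)_\tors\le C$.
\item If $E[N]\subseteq E(K)$, then $N\le C$.
\end{enumerate}
\end{theorem}

This applies to all imaginary cyclotomic fields. Ribet \cite{ribet} proved that an abelian variety over a number field has finite torsion over the maximal cyclotomic extension. For elliptic curves defined over $\Q$, Chou \cite{chou} classified the groups that arise, and Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GL} determined when a division field is abelian. In Theorem \ref{thm:CM}, the degree of $j(E)$ is unrestricted.

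We do not settle Question \ref{q:HS} for arbitrary number fields. For instance, for a totally complex field with no non-trivial automorphism our arguments give only the order of magnitude of Theorem \ref{thm:HS}.

\medskip

Let us describe the proofs. Write $T=\#E(K)_\tors$, and let $Y$ be the largest imaginary part of a reduced period ratio of $E$ over all embeddings of $K$ in $\C$. Up to a bounded term, $2\pi Y$ is the maximum of $\log^+|j(E)|$ over these embeddings. As in the work of Bilu and Parent \cite{BP}, we compare an upper bound and a lower bound for the size of $j(E)$.

The upper bound (Proposition \ref{prop:upper}) says that $Y<\log T$ as soon as $T\ge 100$ and $T>18d$. It comes from the integrality of the values of Siegel functions, and is a form of the argument of \cite{HS} in which a character of the torsion group replaces the pigeonhole principle. It then suffices to show that some conjugate of $j(E)$ is large. The reason for this is different in each family.
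\begin{itemize}
\item At a real place the torsion points lie on at most two circles. This makes the sum of their local heights large, which is impossible at many places if $Y$ is small.
\item In an abelian extension a single automorphism satisfies a Frobenius congruence, or an inertial one, at all places above a given prime. This is the idea behind the height bounds of Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier \cite{AZ}. We apply the congruence to many torsion points at once, through an interpolation determinant in the sense of Laurent \cite{laurent} whose entries are essentially modular units.
\item In a CM field, a unit divided by its complex conjugate is a root of unity; Gy\H{o}ry \cite{gyory} exploited this property for unit equations. The torsion of $E$ therefore gives many points of very small height on a surface of bounded degree in $\Gm^4$. From the uniform Bogomolov theorem for tori we deduce that $E$ is isomorphic to its conjugate, compatibly with a subgroup of bounded index of the torsion (Theorem \ref{thm:rigidity}). For that subgroup every Archimedean place behaves like a real one.
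\end{itemize}

Section \ref{sec:prelim} contains estimates for N\'eron functions and a zero lemma. Section \ref{sec:upper} proves the upper bound on $Y$ and treats real places. Section \ref{sec:abelian} proves the lower bound over abelian extensions, and Section \ref{sec:rigidity} the rigidity theorem. The four theorems are deduced in Section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

For a place $v$ of a number field $L$, the absolute value $|\cdot|_v$ extends the usual one on $\Q_v$, and $w_v=[L_v:\Q_v]/[L:\Q]$. The Weil height of $\alpha\in L^\times$ is then $h(\alpha)=\frac12\sum_v w_v\bigl|\log|\alpha|_v\bigr|$. Isomorphisms and isogenies of elliptic curves are taken over $\Qbar$.

\subsection{N\'eron functions}

Let $E/L$ be an elliptic curve. We denote by $\lambda_v$ its N\'eron function at $v$, normalised as in \cite[Chapter VI]{silverman}; it is independent of the Weierstrass equation and compatible with extensions of $L$. We use the following facts from that chapter. For a torsion point $Q\ne0$,
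\begin{equation}\label{eq:sum}
\sum_v w_v\lambda_v(Q)=0.
\end{equation}
For any Weierstrass equation, with discriminant $\Delta$, and for $Q,R,Q\pm R\ne0$,
\begin{equation}\label{eq:parallelogram}
-\log|x(Q)-x(R)|_v=\lambda_v(Q+R)+\lambda_v(Q-R)-2\lambda_v(Q)-2\lambda_v(R)-\tfrac16\log|\Delta|_v.
\end{equation}
For an equation with good reduction at a finite place $v$ we have $\lambda_v=\frac12\log^+|x|_v$. So if $|j(E)|_v\le1$, then $\lambda_v\ge0$, and $\lambda_v$ vanishes at every torsion point whose order is not a power of the residue characteristic.

\begin{lemma}\label{lem:finite}
Let $G\subset E(L)$ be a subgroup of order $T$. For every finite place $v$,
$$\sum_{Q\in G\setminus\{0\}}|\lambda_v(Q)|\le\frac T{12}\log^+|j(E)|_v-\log|T|_v.$$
\end{lemma}

\begin{proof}
We may assume that $E[T]\subset E(L)$ and that the reduction is good or split multiplicative. In the first case let $z$ be the parameter of the formal group. Then $\lambda_v=-\log|z|_v$ on the kernel of reduction, and $\lambda_v=0$ elsewhere. By Weierstrass preparation, the product of the absolute values of the non-zero roots of $[T](z)=Tz+\cdots$ is $|T|_v$. Hence the sum of the non-negative numbers $\lambda_v(Q)$ over $E[T]\setminus\{0\}$ is $-\log|T|_v$.

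In the second case let $q$ be the Tate parameter, and represent $Q$ by $u$ with $|q|_v<|u|_v\le1$. By \cite[Theorem VI.4.2]{silverman},
$$\lambda_v(Q)=\frac12B_2\left(\frac{\log|u|_v}{\log|q|_v}\right)\log|j(E)|_v-\log|1-u|_v,\qquad B_2(t)=t^2-t+\frac16.$$
We have $|B_2|\le1/6$ on $[0,1]$. The last term is non-negative, and vanishes unless $u^T=1$. The claim follows from $\prod_{u^T=1,\,u\ne1}(1-u)=T$.
\end{proof}

Now let $E(\C)=\C/\Lambda$, where $\Lambda=\Z+\tau\Z$ and $\tau$ is in the standard fundamental domain. Put $y=\Im\tau\ge\sqrt3/2$, and let $\lambda$ be the N\'eron function.

\begin{lemma}\label{lem:pointwise}
If $Q\in E(\C)$ is non-zero and killed by the integer $m\ge2$, then $|\lambda(Q)|\le y+\log m$.
\end{lemma}

\begin{proof}
As $\lambda$ is even, we may represent $Q$ by $z=a\tau+b$ with $a,b\in\frac1m\Z$ and $0\le a\le\frac12$. Put $u=e^{2\pi iz}$ and $q=e^{2\pi i\tau}$. By \cite[Theorem VI.3.4]{silverman},
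$$\lambda(Q)=\pi yB_2(a)-\log|1-u|-\sum_{n\ge1}\log|(1-q^nu)(1-q^nu^{-1})|.$$
Since $|q|\le e^{-\pi\sqrt3}$, the series has absolute value at most $0.1$. If $a>0$, then $|1-u|\ge1-e^{-5/m}\ge1/m$. If $a=0$, then $|1-u|\ge4/m$. As $|1-u|\le2$ and $\pi y/6+0.1\le y$, the lemma follows.
\end{proof}

For $\omega\in\Lambda$ put
$$\nu(\omega)=\frac{|\omega|^2}y,\qquad\chi_\omega(z)=\exp\left(\frac{2\pi i\,\Im(\overline\omega z)}y\right).$$
The $\chi_\omega$ are the characters of $\C/\Lambda$. By Kronecker's second limit formula, the Fourier series of $\lambda$ is $\sum_{\omega\ne0}\chi_\omega/(2\pi\nu(\omega))$. The next lemma uses Elkies's device of smoothing $\lambda$ with the heat kernel; see \cite{BakerPetsche} for both.

\begin{lemma}\label{lem:fourier}
Let $G\subset E(\C)$ be a subgroup of order $T\ge2$ and let $\chi$ be a character of $G$. Put
$$S(\chi)=\sum_{\omega\ne0,\ \chi_\omega|_G=\chi}\frac{e^{-\pi\nu(\omega)/T}}{\nu(\omega)}.$$
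Then
$$\sum_{Q\in G\setminus\{0\}}\bigl(1+\Re\chi(Q)\bigr)\lambda(Q)\ \ge\ \frac T{2\pi}S(\chi)-\frac\pi3y-\log T-3.02.$$
\end{lemma}

\begin{proof}
For $s>0$ the function $\theta_s=\sum_\omega e^{-\pi s\nu(\omega)}\chi_\omega$ is a sum of Gaussians, by Poisson summation, and so is positive. Comparing Fourier coefficients gives $\lambda=\frac12\int_0^\infty(\theta_s-1)\,ds$ away from the origin. Hence $\lambda\ge\widetilde\lambda-\frac1{2T}$, where
$$\widetilde\lambda=\frac12\int_{1/T}^\infty(\theta_s-1)\,ds=\sum_{\omega\ne0}\frac{e^{-\pi\nu(\omega)/T}}{2\pi\nu(\omega)}\chi_\omega.$$
The weight $f=1+\Re\chi$ satisfies $0\le f\le 2=f(0)$. By orthogonality of characters,
$$\sum_{Q\ne0}f(Q)\lambda(Q)\ge\sum_{Q\in G}f(Q)\widetilde\lambda(Q)-2\widetilde\lambda(0)-1=\frac T{2\pi}\bigl(S(1)+S(\chi)\bigr)-2\widetilde\lambda(0)-1.$$
As $S(1)\ge0$, it remains to show that $\widetilde\lambda(0)\le\frac\pi6y+\frac12\log T+1.01$.

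The terms of $\widetilde\lambda(0)$ with $\omega\in\Z$ contribute at most $\pi y/6$. For $m\ge1$ we have $\nu(m\tau+n)\ge m^2y$ and $\sum_{n\in\Z}\nu(m\tau+n)^{-1}\le\frac\pi m\coth(\pi my)$. So, with $a=\pi y/T$, the other terms contribute at most
$$\sum_{m\ge1}\frac{\coth(\pi my)}me^{-am^2}\le1.01+\int_1^\infty e^{-at^2}\frac{dt}t\le1.01+\frac12\log\left(1+\frac1a\right).$$
Finally $1+1/a\le T$, because $\pi y>2$ and $T\ge2$.
\end{proof}

\subsection{Curves through many torsion points}

Let $E,E'$ be elliptic curves over $\Qbar$. The \emph{degree} of a curve in $E\times E'$ is its intersection number with the ample divisor $\{0\}\times E'+E\times\{0\}$. We call a finite subgroup of $E\times E'$ \emph{diagonal} if both projections are injective on it.

\begin{lemma}\label{lem:zero}
Let $\Gamma\subset E\times E'$ be a diagonal subgroup of order $T\ge2$. Let $\Sigma\subseteq\Gamma$ be contained in a curve, not necessarily irreducible, of degree at most $n$, and suppose $\#\Sigma\ge2n\sqrt T$. Then some component of the curve is a translate of an elliptic subgroup $B$ and contains at least $\#\Sigma/(2n)$ points of $\Sigma$. Moreover $\#(B\cap\Gamma)\ge\#\Sigma/(2n)$, and the projections of $B$ to $E$ and $E'$ are isogenies.
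\end{lemma}

\begin{proof}
Let $Z$ be a component which is not a translate of an elliptic subgroup. Its stabiliser $H$ under translations is finite. For $g\notin H$, the set $Z\cap(Z+g)$ is $H$-stable and has at most $(Z\cdot Z)$ elements. It is non-empty for some $g\notin H$, so $\#H\le(Z\cdot Z)$. Put $m=\#(Z\cap\Gamma)$. Sorting the pairs of points of $Z\cap\Gamma$ by their difference, and using the Hodge index theorem, we get
$$m^2\le m\,\#H+T(Z\cdot Z)\le2T(Z\cdot Z)\le T(\deg Z)^2.$$
Thus such components contain at most $n\sqrt T\le\#\Sigma/2$ points of $\Gamma$ in total. There are at most $n$ other components, which proves the first assertion. Taking differences gives $\#(B\cap\Gamma)\ge\#\Sigma/(2n)>1$. As $\Gamma$ is diagonal, $B$ is neither of the two factors.
\end{proof}

\section{An upper bound on the conjugates of $j$}\label{sec:upper}

Let $K$ be a number field of degree $d$ and let $E/K$ be an elliptic curve. For an embedding $\iota:K\to\C$, let $E_\iota$ be the corresponding complex curve and $y_\iota$ the imaginary part of its period ratio in the standard fundamental domain. We set
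$$Y=Y(E)=\max_\iota y_\iota.$$
This number is the same for all Galois conjugates of $E$.

\begin{definition}
A subgroup $G\subseteq E(K)$ is \emph{real at $\iota$} if it is fixed pointwise by an antiholomorphic automorphism of the group $E_\iota(\C)$.
\end{definition}

Every subgroup is real at every real embedding. An antiholomorphic automorphism of the group $\C/\Lambda$ is induced by a map $z\mapsto a\overline z$ with $|a|=1$, that is, by a reflection preserving $\Lambda$.

\begin{proposition}\label{prop:upper}
Suppose that $j(E)$ is integral, and let $G\subseteq E(K)$ be a subgroup of order $T\ge100$.
\begin{enumerate}
\item We have $TY\le18\,d\max\{Y,\log T\}$. In particular, if $T>18d$ then $Y<\log T$.
\item If $Y\le T/21$ and $G$ is real at $r$ embeddings, then $Tr\le103\,d\,Y\max\{Y,\log T\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The N\'eron functions at finite places are non-negative, so \eqref{eq:sum} gives $\sum_\iota\lambda_\iota(Q)\le0$ for every non-zero $Q\in G$. Let $\chi$ be a character of $G$. We multiply by $1+\Re\chi(Q)\ge0$, sum over $Q$, and apply Lemma \ref{lem:fourier} at each $\iota$. As $\log T\ge4.6$, we find
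\begin{equation}\label{eq:main}
\sum_\iota S_\iota(\chi)\le\frac{2\pi d}T\left(\frac\pi3Y+\log T+3.02\right)\le\frac{17.1\,d}T\max\{Y,\log T\}.
\end{equation}
All terms on the left are non-negative.

For the first part choose $\iota$ with $y_\iota=Y$, and let $\chi$ be the restriction to $G$ of the character $\chi_\omega$ of $E_\iota(\C)$ with $\omega=1$. Then $\nu(\omega)=1/Y$, so $S_\iota(\chi)\ge Ye^{-\pi/(TY)}\ge0.96\,Y$. The claim follows from \eqref{eq:main}.

For the second part take $\chi$ trivial. Let $G$ be real at $\iota$, and let $\rho$ be the corresponding reflection. It reverses the sign of the form $\Im(\overline\omega z)$, so $\chi_{\rho\omega}(z)=\chi_\omega(\rho z)^{-1}$. Hence $\chi_{\omega+\rho\omega}$ is trivial on $G$ for every period $\omega$. As $\rho\ne-1$, one of $\omega=1$ and $\omega=\tau$ has $\omega'=\omega+\rho\omega\ne0$, and
$$\nu(\omega')\le\frac{4|\tau|^2}{y_\iota}\le4y_\iota+\frac1{y_\iota}\le\frac{16}3Y.$$
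The two periods $\pm\omega'$ give $S_\iota(1)\ge\frac3{8Y}e^{-16\pi/63}\ge\frac1{6Y}$. We conclude by \eqref{eq:main}.
\end{proof}

\section{A lower bound over abelian extensions}\label{sec:abelian}

This section is devoted to the following result.

\begin{proposition}\label{prop:lower}
For every number field $F$ there is a constant $C(F)$ with the following property. Let $K/F$ be a finite abelian extension and let $E/K$ be a non-CM elliptic curve with integral $j$-invariant. If $T=\#E(K)_\tors\ge\max\{[K:\Q],C(F)\}$, then $Y>\log T$.
\end{proposition}

\subsection{The auxiliary prime}

We begin with a form of the congruence used in \cite{AD,AZ}.

\begin{lemma}\label{lem:congruence}
Let $K_0/F$ be a finite abelian extension and let $\mathfrak l$ be a prime of $F$ with $F_{\mathfrak l}=\Q_\ell$. There are $\sigma\in\Gal(K_0/F)$ and $e\in\{1,\ell\}$, with $\sigma\ne1$ if $e=1$, such that
$$|\alpha^\sigma-\alpha^e|_v\le\ell^{-1/\ell}$$
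for every place $v\mid\mathfrak l$ and every $\alpha\in K_0$ that is integral at all places above $\mathfrak l$.
\end{lemma}

\begin{proof}
The Galois group is abelian and transitive on the places above $\mathfrak l$, so it suffices to treat one $v$. If $\mathfrak l$ is unramified, take the Frobenius element and $e=\ell$. Otherwise, by the local Kronecker--Weber theorem, there is a least $N$ with $K_{0,v}\subseteq\Q_\ell(\zeta_N)$, and $\ell\mid N$. By minimality, some automorphism $\sigma$ of $\Q_\ell(\zeta_N)$ over $\Q_\ell(\zeta_N^\ell)$ is non-trivial on $K_{0,v}$. It multiplies $\zeta_N$ by an $\ell$-th root of unity. The ring of integers of $\Q_\ell(\zeta_N)$ is $\Z_\ell[\zeta_N]$, so $|\alpha^\sigma-\alpha|_v\le\ell^{-1/(\ell-1)}$, and we take $e=1$.
\end{proof}

Let $E/K$ be as in Proposition \ref{prop:lower}. Call a prime $\ell$ \emph{exceptional} if, for some $\sigma\in\Gal(K/F)$, there is an isogeny $E\to E^\sigma$ of $\ell$-power degree but $E^\sigma\not\cong E$.

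\begin{lemma}\label{lem:exceptional}
There are at most $\log_2[K:F]$ exceptional primes.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_s$ be distinct exceptional primes. Let $H_i$ be the set of $\sigma$ for which there is an isogeny $E\to E^\sigma$ whose degree has no prime factor outside $\{\ell_1,\dots,\ell_i\}$. Conjugating and composing isogenies shows that $H_0\subseteq\dots\subseteq H_s$ are subgroups. Let $\sigma\in H_i$ witness that $\ell_i$ is exceptional. As $E$ has no CM, $\operatorname{Hom}(E,E^\sigma)$ is cyclic, and its generator has degree a positive power of $\ell_i$. So $\sigma\notin H_{i-1}$, and $\#H_s\ge2^s$.
\end{proof}

\subsection{The interpolation matrix}

For the rest of the section we suppose, for a contradiction, that $Y\le\log T$, where $T\ge[K:\Q]$ and $T$ is large in terms of $F$. Put $G=E(K)_\tors$.

By the Chebotarev density theorem, more than $2\log_2T$ primes below $(\log T)^2$ split completely in $F$. By Lemma \ref{lem:exceptional} we can choose one of them, $\ell$, which is not exceptional and does not divide $T$. Fix a prime $\mathfrak l\mid\ell$ of $F$.

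Fix a Weierstrass equation for $E$ over $K$ and non-zero points $P_1,P_2\in G$ with $P_1\ne\pm P_2$. Put
$$X=\frac{x-x(P_1)}{x(P_2)-x(P_1)},\qquad\Delta_X=\frac\Delta{(x(P_2)-x(P_1))^6}.$$
Neither depends on the equation, and \eqref{eq:parallelogram} holds with $(X,\Delta_X)$ in place of $(x,\Delta)$. Consider an equation with good reduction at a place above $\ell$, over an extension of $K$. Reduction is injective on torsion of order prime to $\ell$, so $x(P_1)$ is integral and $x(P_2)-x(P_1)$ is a unit. Therefore $\Delta_X$ is a unit, and $X$ reduces to a non-constant affine function of the $x$-coordinate. In particular, $X$ is integral at the non-zero torsion points of order prime to $\ell$, and two such points have congruent values of $X$ only if they agree up to sign.

Let $K_0\subseteq K$ be the field generated over $F$ by the $X(Q)$ with $Q\in G\setminus\{0\}$. Take $\sigma$ and $e$ from Lemma \ref{lem:congruence}, and extend $\sigma$ to $K$. We write $E',Q',X',\Delta_X'$ for the conjugates of $E,Q,X,\Delta_X$ under $\sigma$, and $\lambda'_v$ for the N\'eron functions of $E'$. The preceding paragraph also applies to $X'$, and
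\begin{equation}\label{eq:congruence}
|X'(Q')-X(Q)^e|_v\le\ell^{-1/\ell}\qquad\text{for all }Q\in G\setminus\{0\}\text{ and }v\mid\mathfrak l.
\end{equation}

Set
$$u=\lceil(\log T)^4\rceil,\qquad n=4(\ell+1)u,$$
so that $n\ll(\log T)^6$. The interval $(2n,4n]$ contains more than $\log_2T$ primes, so it contains a prime $m\nmid\ell T$. Let $R_1,\dots,R_n\in E$ be points of order $m$ that are distinct up to sign, and choose $R_1',\dots,R_n'\in E'$ in the same way. Consider the matrix
$$M=\left(\frac1{\bigl(X(Q)-X(R_i)\bigr)\bigl(X'(Q')-X'(R_k')\bigr)}\right),$$
with rows indexed by $Q\in G\setminus\{0\}$ and columns by $(i,k)\in\{1,\dots,n\}^2$. If we multiply the row of $Q$ by
\begin{equation}\label{eq:rowfactor}
\prod_i\bigl(X(Q)-X(R_i)\bigr)\prod_k\bigl(X'(Q')-X'(R'_k)\bigr),
\end{equation}
its entries become $p_i(X(Q))\,q_k(X'(Q'))$, where
$$p_i(t)=\prod_{s\ne i}(t-X(R_s)),\qquad q_k(t)=\prod_{s\ne k}(t-X'(R_s')).$$
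The $p_i$ form a basis of the polynomials of degree less than $n$, and so do the $q_k$.

\begin{lemma}\label{lem:rank}
The matrix $M$ has rank less than $n^2$.
\end{lemma}

\begin{proof}
Suppose that the rows of $Q_1,\dots,Q_{n^2}$ have determinant $D\ne0$. We work over a number field $L\supseteq K$ over which the $R_i$ and $R_k'$ are defined and both curves have good reduction everywhere. For each place $v$ of $L$ put
$$\rho_v=-2\sum_{s=1}^{n^2}\bigl(\lambda_v(Q_s)+\lambda'_v(Q'_s)\bigr)-2n\sum_{i=1}^n\bigl(\lambda_v(R_i)+\lambda_v'(R_i')\bigr)-\frac{n^2}6\log|\Delta_X\Delta_X'|_v.$$
By \eqref{eq:sum} and the product formula, $\sum_vw_v\rho_v=0$. By \eqref{eq:parallelogram}, the logarithm of the $v$-adic absolute value of any term in the expansion of $D$ is $\rho_v$ plus a sum of $4n^2$ numbers of the form $\lambda_v(Q_s\pm R_i)$ or $\lambda_v'(Q_s'\pm R_k')$. The orders of these points divide $mT$ and are not prime powers. Using Lemma \ref{lem:pointwise} at infinity, we get
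\begin{align}
\log|D|_v&\le\rho_v&&\text{for }v\nmid\infty,\label{eq:Dfinite}\\
\log|D|_v&\le\rho_v+n^2\bigl(2\log n+4Y+4\log(mT)\bigr)&&\text{for }v\mid\infty.\label{eq:Dinfinite}
\end{align}

We improve \eqref{eq:Dfinite} when $v\mid\mathfrak l$. There $\rho_v=0$, the factors \eqref{eq:rowfactor} are units, and the $p_i$ and $q_k$ have integral coefficients. Put $U=X'-X^e$. Each $p_i(X)q_k(X')$ is a $v$-integral linear combination of monomials $X^aU^b$ with $a<(\ell+1)n$. By the Cauchy--Binet formula, $D$ is a $v$-integral linear combination of determinants whose columns are the values of $n^2$ distinct such monomials. At most $2u(\ell+1)n=n^2/2$ of these monomials have $b<2u$, so their exponents $b$ add up to at least $un^2$. By \eqref{eq:congruence},
\begin{equation}\label{eq:Dgain}
\log|D|_v\le\rho_v-un^2\,\frac{\log\ell}\ell\qquad\text{for }v\mid\mathfrak l.
\end{equation}

The weights of the places above $\mathfrak l$ add up to $1/[F:\Q]$. Combining \eqref{eq:Dfinite}, \eqref{eq:Dinfinite} and \eqref{eq:Dgain} with the product formula for $D$, we obtain
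$$\frac{u\log\ell}{\ell\,[F:\Q]}\le2\log n+4Y+4\log(mT)\le9\log T.$$
This is impossible for large $T$, because $u/\ell\ge(\log T)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By Lemma \ref{lem:rank}, some non-zero polynomial in $X$ and $X'$, of degree less than $n$ in each, vanishes at every non-zero point of the diagonal subgroup
$$\Gamma=\{(Q,Q'):Q\in G\}\subset E\times E'.$$
Its divisor of zeros has degree at most $4n$. Lemma \ref{lem:zero} gives an elliptic subgroup $B\subset E\times E'$ whose projections $\pi,\pi'$ are isogenies and satisfy
$$\deg\pi+\deg\pi'\le4n,\qquad\#(B\cap\Gamma)\ge\frac{T-1}{8n}.$$

Fix a place of $\Qbar$ above $\mathfrak l$. The curve $B$ has good reduction there, being isogenous to $E$. We denote reduction by a bar; it preserves degrees of isogenies. The function $\overline X'\circ\overline\pi'-(\overline X\circ\overline\pi)^e$ on $\overline B$ has at most $8\ell n$ poles, counted with multiplicity. By \eqref{eq:congruence} it vanishes at the reductions of the non-zero points of $B\cap\Gamma$. These are distinct, as $\ell\nmid T$, and there are more than $8\ell n$ of them. Hence
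\begin{equation}\label{eq:identity}
\overline X'\circ\overline\pi'=(\overline X\circ\overline\pi)^e.
\end{equation}
Comparing poles, we see that $\deg\pi'=e\deg\pi$, and that $\overline\pi$ and $\overline\pi'$ kill the same geometric points. So a point of $B$ of order prime to $\ell$ is killed by $\pi$ if and only if it is killed by $\pi'$. Since $\ker\pi\cap\ker\pi'=0$, both degrees are powers of $\ell$.

Thus there is an isogeny $E\to E'$ of $\ell$-power degree. As $\ell$ is not exceptional, $E'\cong E$. As $E$ has no CM, $B$ is then the image of a map $P\mapsto(aP,bP)$ with $a,b$ coprime integers, and $\deg\pi=a^2$, $\deg\pi'=b^2$. The relation $b^2=ea^2$ forces $e=1$ and $|a|=|b|=1$. So $B$ is the graph of an isomorphism $\phi:E\to E'$.

For non-zero $Q\in G$, equations \eqref{eq:identity} and \eqref{eq:congruence} show that $X'(\phi(Q))$ and $X'(Q')$ are both congruent to $X(Q)$. Hence $\phi(Q)=\pm Q'$. Taking $Q=P_1,P_2$, we find that $X'\circ\phi$ and $X$ are affine functions of $x$ which agree at two values, so they are equal. Therefore
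$$X(Q)^\sigma=X'(Q')=X'(\phi(Q))=X(Q)$$
for all $Q\in G\setminus\{0\}$, and $\sigma$ is trivial on $K_0$. As $e=1$, this contradicts the choice of $\sigma$.
\end{proof}

\section{A rigidity theorem for N\'eron functions}\label{sec:rigidity}

Let $E,E'$ be any two elliptic curves over $\Qbar$, and let $\Gamma\subset E\times E'$ be a diagonal subgroup of order $T$. We regard the N\'eron functions $\lambda_v,\lambda_v'$ and the Weierstrass coordinates $x,x'$ of the two curves as functions on the product. For $\gamma\in\Gamma\setminus\{0\}$, put
$$\delta(\gamma)=\sum_vw_v|\lambda_v(\gamma)-\lambda_v'(\gamma)|,\qquad\text{and set}\qquad\delta(\Gamma)=\frac1T\sum_{\gamma\ne0}\delta(\gamma).$$
Here $v$ runs over the places of any number field over which the curves and the points are defined.

\begin{theorem}\label{thm:rigidity}
There are absolute constants $\varepsilon_1>0$ and $C_1$ with the following property. If $T\ge C_1$ and $\delta(\Gamma)\le\varepsilon_1$, then there is an isomorphism $E\to E'$ whose graph contains a subgroup of $\Gamma$ of index at most $C_1$.
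\end{theorem}

We use the uniform Bogomolov theorem for tori. Uniformity of this kind goes back to Bombieri and Zannier \cite{BZ}. The version below is proved, with explicit constants, in \cite{AV}. Degrees refer to the inclusion $\Gm^k\subset\mathbb P^k$, and points count as translates of subtori.

\begin{theorem}[Amoroso, Viada]\label{thm:AV}
For all $k,D\ge1$ there are $\eta>0$ and an integer $q\ge1$, depending only on $k$ and $D$, with the following property. Let $V\subsetneq\Gm^k$ be a subvariety defined over $\Qbar$ by equations of degree at most $D$. Then the points $(\alpha_1,\dots,\alpha_k)\in V(\Qbar)$ with $\sum_ih(\alpha_i)\le\eta$ lie in a union of translates of subtori which are contained in $V$ and whose degrees add up to at most $q$.
\end{theorem}

The next lemma identifies the translates that occur in our application.

\begin{lemma}\label{lem:mobius}
Let $f,f'$ be non-constant functions on a smooth projective irreducible curve $Z$ over $\Qbar$. Let $b_1,\dots,b_4\in\Qbar$ be distinct, and let $b_1',\dots,b_4'\in\Qbar$ be distinct. If the four functions $(f'-b_i')/(f-b_i)$ generate a group of rank at most $1$ modulo constants, then $f'$ is a M\"obius transform of $f$.
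\end{lemma}

\begin{proof}
Put $b_0=b_0'=\infty$ and $D_i=f'^*(b_i')-f^*(b_i)$ for $0\le i\le4$. The four functions have divisors $D_i-D_0$, so $D_0,\dots,D_4$ lie on an affine line in $\operatorname{Div}(Z)\otimes\Q$. Every point of $Z$ lies in the support of at most two of the $D_i$.

We claim that three of the $D_i$ coincide. If they are not all equal, choose a point of $Z$ at which two of them have different coefficients. The coefficient at this point is an injective function on the line, and it vanishes for at least three indices. This proves the claim.

No point lies in three supports, so three divisors that coincide are zero. Take two such indices $i,k$. Let $\mu$ and $\mu'$ be M\"obius transformations sending $(b_i,b_k)$ and $(b_i',b_k')$ to $(0,\infty)$. Then $\mu\circ f$ and $\mu'\circ f'$ have the same divisor, and so are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
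We assume throughout that $T$ exceeds a suitable absolute constant. Call $\gamma\in\Gamma$ \emph{good} if $\gamma\ne0$ and $\delta(\gamma)\le100\varepsilon_1$. At most $T/100+1$ elements are not good. Choose good elements $\beta_1,\dots,\beta_4$ that are distinct up to sign. As $\Gamma$ is diagonal, the numbers $b_i=x(\beta_i)$ are distinct, and so are the $b_i'=x'(\beta_i)$. Let $\Sigma_0$ be the set of $\gamma$ for which the nine elements $\gamma$, $\gamma\pm\beta_i$ are all good. Then $\#\Sigma_0\ge T/2$.

Let $\Delta,\Delta'$ be the discriminants of the two equations, let $\kappa$ be a sixth root of $\Delta/\Delta'$, and put
$$\Omega=(\Omega_1,\dots,\Omega_4),\qquad\Omega_i=\kappa\,\frac{x'-b_i'}{x-b_i}.$$
For $\gamma\in\Sigma_0$ we have $\Omega(\gamma)\in\Gm^4$. Subtracting the identities \eqref{eq:parallelogram} for $E$ and $E'$ gives
\begin{equation}\label{eq:small}
2h(\Omega_i(\gamma))\le\delta(\gamma+\beta_i)+\delta(\gamma-\beta_i)+2\delta(\gamma)+2\delta(\beta_i)\le600\varepsilon_1.
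\end{equation}

Let $V\subset\Gm^4$ be the closure of the image of $\Omega$. It is the closure of the image of the $(x,x')$-plane under a rational map of bounded degree. So it is irreducible, has dimension at most $2$, and is defined by equations of absolutely bounded degree. Let $\eta$ and $q$ be the resulting absolute constants of Theorem \ref{thm:AV}, and set $\varepsilon_1=\eta/1200$. By \eqref{eq:small}, there are a translate $W\subseteq V$ of a subtorus, of degree at most $q$, and a set $\Sigma\subseteq\Sigma_0$, such that
$$\Omega(\Sigma)\subseteq W,\qquad\#\Sigma\ge\frac T{2q}.$$
The $\Omega_i$ are multiplicatively independent modulo constants in $\Qbar(x,x')$, so $V$ is not itself a translate of a subtorus. Hence $W\ne V$ and $\dim W\le1$.

The variety $W$ is cut out by polynomials $P$ of degree at most $q$. For each of them, $\widetilde P=P(\Omega)\prod_i(x-b_i)^q$ is a polynomial of degree at most $4q$ in each of $x,x'$, and it vanishes on $\Sigma$. Some $\widetilde P$ is non-zero, as $W\ne V$. So $\Sigma$ lies on a curve of degree at most $16q$. By Lemma \ref{lem:zero} there is an elliptic subgroup $B$ of degree at most $16q$, whose projections $\pi,\pi'$ are isogenies, such that a translate $Z$ of $B$ contains at least $T/(64q^2)$ points of $\Sigma$. Moreover $[\Gamma:B\cap\Gamma]\le64q^2$.

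Each $\widetilde P$ has at most $128q^2$ poles on $Z$, so for large $T$ each $\widetilde P$ vanishes identically on $Z$. Thus $\Omega$ maps a dense open subset of $Z$ into $W$, and the functions $\Omega_i|_Z$ generate a group of rank at most $1$ modulo constants. By Lemma \ref{lem:mobius}, $x'|_Z$ is a M\"obius transform of $x|_Z$.

It follows that $x|_Z$ is invariant under translation by $\ker\pi'$. The function $x$ on $E$ has a single pole, so it is invariant under no non-zero translation. Hence $\ker\pi'\subseteq\ker\pi$, and by symmetry the two kernels are equal. Their intersection is trivial, so $B$ is the graph of an isomorphism.
\end{proof}

\section{Conclusion of the proofs}\label{sec:conclusion}

In this section $G=E(K)_\tors$ and $T=\#G$. We note that $\log T\le T/21$ for $T\ge100$.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Suppose that $T>18d$ and $T\ge100$. Proposition \ref{prop:upper}(1) gives $Y<\log T$. By Proposition \ref{prop:lower}, $T$ is then bounded in terms of $F$.
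\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
If $T>18d$, then $Y<\log T$, and Proposition \ref{prop:upper} gives
\begin{equation}\label{eq:two}
TY\le18\,d\log T,\qquad Tr\le103\,d\,Y\log T.
\end{equation}
Multiplying these inequalities yields $T\sqrt r\le44\,d\log T$. In either case $\log T\ll\log(2d)$, which gives the last assertion.
\end{proof}

For the two remaining theorems, let $K$ be a quadratic extension of a totally real field $K^+$, and let $c$ generate $\Gal(K/K^+)$. Let $r\ge0$ be the number of real places of $K$, and let $\mathfrak d$ be the denominator ideal of $j(E)$. Consider the diagonal subgroup
$$\Gamma=\{(Q,Q^c):Q\in G\}\subset E\times E^c.$$

\begin{lemma}\label{lem:conjugate}
We have
$$\delta(\Gamma)\le\frac{\log N\mathfrak d}{6d}+\frac{2\log T}T+\frac{2r}d(Y+\log T).$$
If $T\ge C_1$ and $\delta(\Gamma)\le\varepsilon_1$, then $j(E)\in K^+$, and $G$ has a subgroup $G_0$ of index at most $C_1$ which is real at all $d$ embeddings of $K$.
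\end{lemma}

\begin{proof}
Lemma \ref{lem:finite}, applied to $E$ and to $E^c$, bounds the contribution of the finite places by the first two terms. Lemma \ref{lem:pointwise} bounds that of the real places by the third. A non-real embedding $\iota$ satisfies $\iota\circ c=\overline\iota$. So complex conjugation is an antiholomorphic isomorphism $E_\iota(\C)\to E^c_\iota(\C)$ which sends $Q$ to $Q^c$ for all $Q\in G$. It preserves N\'eron functions, so the complex places contribute nothing.

Under the hypotheses of the second assertion, Theorem \ref{thm:rigidity} gives an isomorphism $\phi:E\to E^c$ and a subgroup $G_0$ of index at most $C_1$ on which $\phi(Q)=Q^c$. In particular $j(E)=j(E)^c$. At a non-real embedding, extended to $\Qbar$, complex conjugation followed by $\phi^{-1}$ is an antiholomorphic automorphism fixing $G_0$. At a real embedding there is nothing to prove.
\end{proof}

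\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Suppose that $T>18d$ and $T\ge100$; we must bound $T$ absolutely. We have $Y<\log T$, and as in \eqref{eq:two} the number $r$ of real places satisfies
$$\frac rd\le\frac{103(\log T)^2}T.$$
If $K$ is totally real, then $r=d$ and $T$ is bounded. Otherwise Lemma \ref{lem:conjugate} gives $\delta(\Gamma)\ll(\log T)^3/T$. So for large $T$ there is a subgroup $G_0$, of order $T_0\ge T/C_1$, which is real at all $d$ embeddings. For large $T$ we also have $T_0\ge100$ and $Y\le T_0/21$. Proposition \ref{prop:upper}(2), applied to $G_0$, gives $T/C_1\le T_0\le103(\log T)^2$, and again $T$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Take $\varepsilon=3\varepsilon_1$. Here $r=0$, so $\delta(\Gamma)\le\varepsilon_1/2+2(\log T)/T$. There is therefore an absolute constant $C_2$ such that the second assertion of Lemma \ref{lem:conjugate} applies whenever $T\ge C_2$. This proves the first part.

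For the second part, suppose that $E[N]\subseteq G$ and $N^2\ge C_2$. Then $G_0$ contains at least $N^2/C_1$ points of $E[N]$. The fixed group of an antiholomorphic automorphism of a complex elliptic curve is isomorphic to $\R/\Z$ or to $\R/\Z\times\Z/2\Z$, so it contains at most $2N$ such points. Hence $N\le2C_1$.
\end{proof}

\begin{remark}
Some hypothesis on the denominator of $j(E)$ is necessary in Theorem \ref{thm:CM}. For $N\ge4$, the Weil restriction of $Y_1(N)$ from $\Q(i)$ to $\Q$ is smooth and geometrically irreducible, and it has real points. By a theorem of Moret-Bailly \cite{MB}, its totally real points are Zariski dense. So for every $N$ there is an elliptic curve over a CM field with non-real $j$-invariant and a rational point of order $N$.
\end{remark}

\end{document}
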